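\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath}
\newcommand{\eps}{\varepsilon}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\SA}{\mathit{SA}}
\newcommand{\ISA}{\mathit{ISA}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}{\hfill$\Box$\endtrivlist}

\begin{document}
\title{Optimal Searches in Sublinear-Time Text Indexes,\\ and Their Cost in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show how to index a packed text of length $n$, over an alphabet of size $\sigma$, in $O(n\log\sigma/\sqrt{\log n})$ deterministic time and $O(n\log\sigma\log\log n)$ bits, so that the occurrences of a pattern of length $q$ are counted in time $O(q/\log_\sigma n+\log\log\log n)$. The fastest previous index with this construction time uses $O(n\log\sigma)$ bits and has additive term $O(\log^\eps n)$. With $O(n\log\sigma\log^\eps n)$ bits and construction time $O(n\log\sigma/\log^{1/2-\eps}n)$, we count in the optimal time $O(1+q/\log_\sigma n)$ and report each occurrence in constant time. We also prove that extra space is unavoidable: in the cell-probe model, every index of $O(n\log\sigma)$ bits needs an additive term $\Omega(\log\log\log_\sigma n)$, even to decide whether the pattern occurs. This gives a negative answer to a question of Munro, Navarro, and Nekrich.
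\end{abstract}

\section{Introduction}

We consider indexes for a text $T[0..n-1]$ over the alphabet $[0..\sigma-1]$, where $2\le\sigma\le n$, on a RAM with words of $\Theta(\log n)$ bits. When strings are packed, the text is read in $O(n/\log_\sigma n)$ time and a pattern $Q[0..q-1]$ in $O(1+q/\log_\sigma n)$ time. On small alphabets, both construction and search can therefore be sublinear.

Munro, Navarro, and Nekrich \cite{MNN17} gave the first index that is sublinear in both respects. It uses $O(n\sqrt{\log n\log\sigma})$ bits and counts in time $O(q/\log_\sigma n+\log n)$. They asked whether an index could have $O(n\log\sigma)$ bits, construction time $O(n/\log_\sigma n)$, and counting time $O(q/\log_\sigma n)$. A later version of their work \cite{MNN20} reached that space with slower queries. The best result to date is due to Kempa and Kociumaka \cite{KK23}: $O(n\log\sigma)$ bits, construction time $O(n\log\sigma/\sqrt{\log n})$, and counting time $O(q/\log_\sigma n+\log^\eps n)$, for any constant $\eps>0$. Their underlying reduction to prefix rank queries costs an additive $O(\log\log n)$, whichever structure answers those queries.

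In this paper we reduce the additive term to $O(\log\log\log n)$, with the same construction time and a factor $\log\log n$ more space (Theorem~\ref{thm:one}). Each occurrence is then reported in $O(\log\log n)$ time. A second variant removes the additive term (Theorem~\ref{thm:two}). It uses $O(n\log\sigma\log^\eps n)$ bits, is built in time $O(n\log\sigma/\log^{1/2-\eps}n)$, counts in time $O(1+q/\log_\sigma n)$, and reports the $\occ$ occurrences in $O(\occ)$ further time. As far as we know, it is the first index with sublinear construction and optimal query time.

We then show that the index asked for in \cite{MNN17} does not exist, however much time is spent building it (Theorem~\ref{thm:lower}). With $O(n\log\sigma)$ bits, the additive term is $\Omega(\log\log\log_\sigma n)$. Moreover, optimal reporting requires $n\log\sigma\cdot(\log_\sigma n)^{\Omega(1)}$ bits. Thus for $\log\sigma\le\sqrt{\log n}$ the space of our second variant is optimal for reporting, up to the value of $\eps$.

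\begin{table}[t]
\begin{center}\footnotesize
\begin{tabular}{l|c|c|c}
Source & Construction time & Space (bits) & Additive term\\ \hline
Navarro \& Nekrich \cite{NN17} & $\Omega(n)$ & $O(n\log n)$ & $O(1)$\\
Grossi \& Vitter \cite{GV05} & $O(n\log\sigma)$ & $O(n\log\sigma)$ & $O(\log^\eps_\sigma n)$\\ \hline
Munro et al.\ \cite{MNN17} & $O\Big(n\frac{(\log\log n)^2+\sqrt{\log\sigma}}{\sqrt{\log_\sigma n}}\Big)$ & $O(n\sqrt{\log n\log\sigma})$ & $O(\log n)$\\
Munro et al.\ \cite{MNN20} & $O(n\log\sigma/\sqrt{\log n})$ & $O(n\log\sigma)$ & $O(\log n\log_\sigma n)$\\
Kempa \& Kociumaka \cite{KK23} & $O(n\log\sigma/\sqrt{\log n})$ & $O(n\log\sigma)$ & $O(\log^\eps n)$\\ \hline
\textbf{Theorem \ref{thm:one}} & $O(n\log\sigma/\sqrt{\log n})$ & $O(n\log\sigma\log\log n)$ & $O(\log\log\log n)$\\
\textbf{Theorem \ref{thm:two}} & $O(n\log\sigma/\log^{1/2-\eps}n)$ & $O(n\log\sigma\log^\eps n)$ & $O(1)$\\
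\textbf{Theorem \ref{thm:lower}} & any & $O(n\log\sigma)$ & $\Omega(\log\log\log_\sigma n)$
\end{tabular}
\end{center}
\caption{Indexes that count in time $O(q/\log_\sigma n)$ plus an additive term.}
\label{tab}
\end{table}

Table~\ref{tab} compares these bounds. In the whole range of sublinear construction, our two upper bounds match or improve every parameter of the two corresponding theorems of \cite{MNN17}. For reporting, Gao et al.\ \cite{GHN20} obtained time $O(q/\log_\sigma n+\log_\sigma n\log\log n+\occ)$ in $O(n\log\sigma\log^\eps n)$ bits, and combining \cite{KK23} with the recent suffix arrays of \cite{KK26a} lowers the additive term to $O(\log^\eps n)$. Both are built in $O(n\log\sigma/\sqrt{\log n})$ time. On binary texts, improving that construction time in Theorem~\ref{thm:one} would give a faster algorithm for dictionary matching \cite{KK25}.

The classical lower bounds for substring search \cite{DL03,GM07} restrict how the text is stored or how much redundancy is allowed. The closest result to ours is by Kempa and Kociumaka \cite{KK26b}, who build on \cite{GL16}. They prove that accessing the suffix array of a binary text takes $\Omega(\log\log n/\log\log\log n)$ probes with $n(\log\log n)^{O(1)}$ bits, and that constant time needs $n\log^{\Omega(1)}n$ bits. Theorem~\ref{thm:one} shows that their tradeoff does not hold for counting, so a different argument is needed.

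Our index samples the text with a synchronizing set, as in \cite{KK19,KK23}, and stores the answers for frequent strings, as in \cite{BCLPV26}. The main new idea is that an occurrence needs to be stored only near the lengths at which its substrings stop being frequent. We store it at several scales, and a query goes directly to the right one. Binary search over scales was used for one-dimensional range reporting in \cite{MPP05}. To build the structure quickly, we give a deterministic dictionary for short keys that is built in the time of a packed radix sort.

\section{Preliminaries and Synchronizing Sets}

Logarithms are binary, and $T[i..j)$ stands for $T[i..j-1]$. We write $\SA$ and $\ISA$ for the suffix array and its inverse.

For the upper bounds it suffices to consider binary texts. In the text and in the pattern, replace the symbol with bits $c_1c_2\cdots c_\beta$ by $110c_10c_20\cdots c_\beta0$, using table lookups to process $\Theta(\log n)$ bits at a time. The factor $11$ appears exactly at the starts of codewords, so occurrences are preserved. An encoded pattern starts with $1$ and ends with $0$, so we may also prepend zeros and append ones to the text. Through Section~\ref{sec:small}, $T$ denotes this padded binary text and $n$ its length. The general bounds follow on replacing $n$ by $n\log\sigma$ and $q$ by $q\log\sigma$.

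Let $w=\lceil\log n\rceil$ and $N=n/w$. Let $\tau$ be the largest power of two not exceeding $w/10$, and let $D=\tau^2$. The padding consists of $\tau$ zeros and $D$ ones. We also use a threshold $\lambda=w^c$. Finitely many factors of the form $w^{O(1)}/\lambda$ will arise, with exponents that do not depend on $c$. We choose the constant $c$ so that all of them are at most $1/w$, and call a cost $Nw^{O(1)}/\lambda$ \emph{negligible}.

We use the following deterministic results.

\begin{lemma}\label{lem:known}
The following structures can be built from $T$ in $O(n/\sqrt w)$ time.
\begin{enumerate}
\item For any constant $\eps>0$, a structure of $O(n)$ bits that returns the suffix array range of a pattern of length $q$ in time $O(q/w+w^\eps)$ {\rm\cite{KK23}}.
\item Structures of $O(n)$ bits that return in $O(1)$ time the length of the longest common prefix of two suffixes {\rm\cite{KK19}} and any entry of $\ISA$ {\rm\cite{KK26a}}.
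\item For any integer $B\ge2$, a structure of $O(nB(1+\log_Bw))$ bits that returns any entry of $\SA$ in time $O(1+\log_Bw)$ {\rm\cite{KK26a}}.
\end{enumerate}
\end{lemma}

A dictionary on $m$ keys of $O(1)$ words, with linear space and constant lookup time, can be built in $O(m(\log\log m)^2)$ time \cite{Ruz08}. This is our default dictionary. With $K$-bit words, a set of $m$ integers can be kept in $O(m)$ words with insertions and rank queries in time $O(1+\log m/\log K)$ \cite{PT14}. For $m$ points in rank space, a linear-space structure that counts the points in a rectangle in $O(\log m)$ time can be built in $O(m\sqrt{\log m})$ time \cite{CP10}.

\begin{lemma}[\cite{KK19}]\label{lem:sync}
In $O(N)$ time we can compute a \emph{synchronizing set} $A\subseteq[0..n-2\tau]$ of size $O(N)$ with the following properties. Whether $p\in A$ depends only on $T[p..p+2\tau)$. For $p\le n-3\tau+1$, the set $A\cap[p..p+\tau)$ is empty if and only if $T[p..p+3\tau-1)$ has a period of at most $\tau/3$.
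\end{lemma}

An offset $a\le q-2\tau$ is an \emph{anchor} of $Q$ if $Q[a..a+2\tau)=T[p..p+2\tau)$ for some $p\in A$. A table on the strings of $3\tau$ bits finds the first anchor in $O(1+q/w)$ time.

A position $s\in[\tau..n-D]$ is \emph{sampled} if the first element of $A$ at or after $s$ exists and lies at a distance divisible by $\tau$. There are $O(N)$ sampled positions, and consecutive ones are at most $\tau$ apart. We write $s^-$ for the sampled position preceding $s$, and set $s^-=s-\tau$ for the first one.

\begin{lemma}\label{lem:align}
Let $a_0$ be the first anchor of $Q$, and let $a=a_0\bmod\tau$. If $Q$ occurs at position $i$, then $s=i+a$ is sampled and $s^-<i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sync}, for every position in $[i..i+a_0]$ the first element of $A$ at or after it is $i+a_0$. Hence $s$ is the only sampled position in $[i..s]$.
\end{proof}

\section{Data Structure}\label{sec:ds}

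A string is \emph{frequent} if it occurs more than $\lambda$ times in $T$. Substrings of frequent strings are frequent, and only $O(nD/\lambda)=O(Nw^3/\lambda)$ frequent strings have length at most $2D$. The index has four components.

\begin{enumerate}
\item The text and the structures of Lemma~\ref{lem:known}.
\item An integer name and the suffix array range of each frequent string of length at most $2D$. A dictionary maps (name of $Z$, $Z'$) to the name of $ZZ'$ whenever $\tau$ divides $|Z|$ and $1\le|Z'|\le\tau$. Hence we can look up any such string in $O(1)$ time per $\tau$ bits.
\item The sampled positions, sorted by their suffixes, and the compacted trie of the strings $T[s..s+D)$ over meta-symbols of $\tau$ bits. Each node stores its string depth and its range in the sorted order, and a dictionary gives its children. An array $E$ lists the first meta-symbol of each edge, with siblings consecutive and sorted. An array $W$ lists the reverses of the strings $T[s-\tau..s)$, in the sorted order of the positions. Both arrays carry the structure of Lemma~\ref{lem:range}, which in $O(1)$ time counts the values with a given prefix among at most $\lambda$ consecutive entries, and returns one of them.
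\item A multiset of \emph{points}. Consider each sampled $s$ and each multiple $d$ of $\tau$ in $[0..D)$ such that
\begin{equation}\label{eq:point}
T[s..s+d)\text{ is frequent}\quad\text{and}\quad T[s^-..s+d+\tau)\text{ is not frequent.}
\end{equation}
The pair $(s,d)$ gives a point $(u,x,y)$, where the \emph{label} $u$ is the name of $T[s..s+d)$, $x$ is the reverse of $T[s-\tau..s)$, and $y=T[s+d..s+d+\tau)$. A \emph{prefix pair query} $(u,X,Y)$, with $|X|,|Y|<\tau$, counts the points with label $u$ such that $X$ is a prefix of $x$ and $Y$ is a prefix of $y$. A \emph{witness} is any one of these points.
\end{enumerate}

\begin{lemma}\label{lem:points}
There are $O(N)$ points.
\end{lemma}
\begin{proof}
Let $e(p)$ be the largest $p'$ such that $T[p..p')$ is frequent. The function $e$ is nondecreasing, and (\ref{eq:point}) says that $e(s^-)-\tau<s+d\le e(s)$. So $s$ gives at most $(e(s)-e(s^-))/\tau+2$ points. The differences telescope, and the sum is $O(N)$.
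\end{proof}

If $q\ge D$, we search with Lemma~\ref{lem:known}(1), whose time is then $O(q/w)$. Shorter patterns without anchors are treated in Section~\ref{sec:small}, and frequent ones are found in component 2. For any other pattern, take $a$ from Lemma~\ref{lem:align} and write $Q=XZY$, where $|X|=a$, $\tau$ divides $|Z|$, and $|Y|<\tau$. The occurrences of $Q$ correspond one-to-one to the sampled positions that are preceded by $X$ and at which $ZY$ starts.

Suppose first that $Z$ is not frequent. We descend in the trie along $Z$, looking only at the first meta-symbol of each edge, and then compare $Z$ with the text at one position in the range reached. If they match, the range has at most $\lambda$ positions. If $Z$ ends inside an edge, we also compare $Y$ with the text. If it ends at a node, that node has at most $\lambda$ children, and two counting queries on $E$ identify those whose edge starts with $Y$. We now have the range of $ZY$. A query on $W$ with the reverse of $X$ gives the count and one occurrence.

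Suppose now that $Z$ is frequent. We ask the prefix pair query formed by the name of $Z$, the reverse of $X$, and $Y$. The points counted give distinct occurrences of $Q$. Conversely, take an occurrence at $i$, and let $s=i+a$ and $d=|Z|$. By Lemma~\ref{lem:align}, $T[s^-..s+d+\tau)$ contains $Q$, so it is not frequent. Thus $(s,d)$ satisfies (\ref{eq:point}) and is counted.

In all cases we obtain either the suffix array range of $Q$ or one occurrence $p$. In the latter case we list the others by moving outwards from $\ISA[p]$ in the suffix array, for as long as the suffixes share $q$ bits with $T[p..]$.

\paragraph{Analysis.}
Counting takes $O(1+q/w)$ time plus at most one prefix pair query. Components 2 and 3 occupy $O(N)$ words, and Section~\ref{sec:cons} builds them, together with the points, in $O(N\sqrt w)$ time. Sections \ref{sec:pairs}--\ref{sec:cons} prove the following bounds for component 4.

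\begin{lemma}\label{lem:pairs}
For $O(N)$ points with $O(Nw^3/\lambda)$ distinct labels, there are structures for prefix pair queries with
\begin{enumerate}
\item[(a)] $O(N\log w)$ words, construction time $O(N\sqrt w)$, counting time $O(\log\log w)$, and time $O(\log w)$ to find a witness;
\item[(b)] $O(Nw^\eps)$ words, construction time $O(Nw^{1/2+\eps})$, and time $O(1)$ to count and find a witness, for any constant $0<\eps<1/2$.
\end{enumerate}
\end{lemma}

We combine (a) with $B=2$ in Lemma~\ref{lem:known}(3), and (b) with $B=\lceil w^\eps\rceil$. Returning to general alphabets, we obtain our two indexes.

\begin{theorem}\label{thm:one}
A packed text of length $n$ over an alphabet of size $\sigma$ can be indexed in $O(n\log\sigma\log\log n)$ bits and $O(n\log\sigma/\sqrt{\log n})$ deterministic time, so that the occurrences of a packed pattern of length $q$ are counted in time $O(q/\log_\sigma n+\log\log\log n)$. Each of them can then be reported in $O(\log\log n)$ time.
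\end{theorem}

\begin{theorem}\label{thm:two}
For any constant $0<\eps<1/2$, the text can be indexed in $O(n\log\sigma\log^\eps n)$ bits and $O(n\log\sigma/\log^{1/2-\eps}n)$ deterministic time, so that the $\occ$ occurrences of a packed pattern of length $q$ are counted in time $O(1+q/\log_\sigma n)$ and reported in time $O(1+q/\log_\sigma n+\occ)$.
\end{theorem}

\section{Counting Prefix Pairs}\label{sec:pairs}

A \emph{box} is a triple $(u,X,Y)$, where $u$ is a label and $|X|,|Y|\le\tau$. It contains the points with label $u$ whose strings start with $X$ and $Y$, and its \emph{lengths} are $(|X|,|Y|)$. We write $p[j,d]$ for the box of lengths $(j,d)$ that contains the point $p$. A box is \emph{heavy} if it has more than $\lambda$ points or its lengths are $(0,0)$, and \emph{light} otherwise. Shortening the strings of a heavy box leaves it heavy. Each point lies in $(\tau+1)^2$ boxes, so there are $O(Nw^3/\lambda)$ heavy boxes.

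Let $2\le B\le w$ be a power of two, and let $\kappa$ be the least power of two with $\kappa\ge\log w$. The \emph{scales} are $k_0=\tau$ and $k_{i+1}=\max(\kappa,k_i/B)$, ending with $k_H=\kappa$. Thus $H=O(\log_Bw)$. A box is \emph{$K$-aligned} if its lengths are multiples of $K$ smaller than $\tau$.

\paragraph{Data Structure.}
A dictionary $\cD$ contains every box obtained from a heavy box by appending fewer than $\kappa$ bits to each of its strings. It stores the count and a witness for each, and marks the heavy ones. Since $4^\kappa\le w^4$, its size is negligible.

Let $i<H$, $K=k_i$, and $k=k_{i+1}$. Each heavy $K$-aligned box $C$, of lengths $(j,d)$, points to the list
\[
\cL_K(C)=\{\,p\in C : p[j+K,d+K]\text{ is light}\,\}.
\]
This list has at most $\lambda4^K=2^{O(K)}$ points. A point is represented by a record of $O(K)$ bits, holding $x[j..j+K)$, $y[d..d+K)$, and its index in the list.

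For each pair $(\alpha,\beta)$ of multiples of $k$ in $[0..K)$, we keep a \emph{copy} of the list, sorted by the four fields
\[
x[j..j+\alpha),\quad y[d..d+\beta),\quad y[d+\beta..d+\beta+k),\quad x[j+\alpha..j+\alpha+k).
\]
The first two fields, padded to $2K$ bits, form the \emph{key}, which identifies a $k$-aligned box. We store the distinct keys in a dictionary of Lemma~\ref{lem:dict}, with an array giving the start of the run of each key. The third and fourth fields, regarded as $K$-bit values, carry the structure of Lemma~\ref{lem:range}.

Finally, suppose that $i+1<H$. Let $C'$ be a heavy $k$-aligned box, and let $C$ be obtained by truncating its strings to multiples of $K$. Then $C$ is heavy and $\cL_k(C')\subseteq\cL_K(C)$, because extending the strings of a light box leaves it light. We store a pointer from the first list to the second. For each record of $\cL_k(C')$ we also store, in a separate array, a \emph{link}: the index of the same point in $\cL_K(C)$. The lists of scale $\tau$ store the identities of their points.

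\begin{lemma}\label{lem:diag}
Each point belongs to at most $2\tau/K$ lists of scale $K$.
\end{lemma}
\begin{proof}
The lengths $(j,d)$ of the $K$-aligned boxes lie on fewer than $2\tau/K$ diagonals with $j-d$ constant. Along a diagonal, the heavy boxes containing $p$ precede the light ones. So at most one pair on it has $p[j,d]$ heavy and $p[j+K,d+K]$ light.
\end{proof}

Each scale thus has $O(Nw/K)$ records, in at most $B^2$ copies, at $O(K)$ bits each. The links take $O(NwB)$ bits per scale, and the overheads of $w^{O(1)}$ bits per copy are negligible. The total space is $O(NB^2H)$ words.

\paragraph{Queries.}
If $u$ is not a label, the answer is zero. If the query box $(u,X,Y)$ is in $\cD$, we read the answer there. Otherwise, let $C_i$ be obtained by truncating $X$ and $Y$ to multiples of $k_i$. The box $C_0$ is heavy. The box $C_H$ is light, since otherwise the query box would be in $\cD$. A binary search with $O(\log(H+1))$ lookups in $\cD$ finds $i$ such that $C_i$ is heavy and $C_{i+1}$ is light.

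Let $K=k_i$ and $k=k_{i+1}$, and let the lengths of these boxes be $(j,d)$ and $(j+\alpha,d+\beta)$. For every $p\in C_{i+1}$, the box $p[j+K,d+K]$ is contained in $C_{i+1}$ and is light. Hence all the points of $C_{i+1}$ belong to $\cL_K(C_i)$. They form the run of one key in the copy $(\alpha,\beta)$, which we find with one dictionary lookup. If the key is absent, the answer is zero.

This run has at most $\lambda$ records, and fewer than $k$ bits of $X$ and of $Y$ remain to be checked. The run is sorted by the third field, so two counting queries on that field give the subrun matching $Y$. One query on the fourth field counts the records of the subrun that match $X$, and returns one of them. Following fewer than $H$ links turns that record into a witness.

For Lemma~\ref{lem:pairs}(a) we take $B=2$, so that $H=O(\log w)$, and use dictionaries with lookup time $O(\log\log w)$. For (b) we take $B=\Theta(w^{\eps/3})$, so that $H=O(1)$, and use dictionaries with constant lookup time. This gives the stated space and query times.

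\section{Searching among Short Keys}

Small scales have more records than we can afford to visit one at a time, so we process them in packed form, as in \cite{CP10}. Suppose that $K=O(\sqrt w)$. A \emph{scan} reads in parallel a constant number of packed arrays with entries of $O(K)$ bits, keeps a state of $O(w^{2/3})$ bits, and appends to a constant number of output arrays. A table indexed by the state and the next $w/4$ input bits gives the new state and the output. A scan that reads and writes $b$ bits thus takes $O(1+b/w)$ time. We use $w^{O(1)}$ different scans, and all tables together take $O(\sqrt n)$ time and words. With $O(K)$ stable partitions, we sort $m$ records in time $O(K+mK^2/w)$.

If $K>\sqrt w$, we handle records individually, and sort many arrays at once by a radix sort whose leading field identifies the array. In both cases, scanning and sorting cost $O(\phi(K))$ per record, where $\phi(K)=\min(1,K^2/w)$.

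Both lemmas below concern $r$ packed arrays of $K$-bit values, with $\log w\le K=O(w)$. Each array has length $2^{O(K)}$, and their total length is $m$. The structures take $O(mK+rw^{O(1)})$ bits. We say that they are built \emph{at rate $\psi$} if the time is $O(m\psi+rw^{O(1)}+\sqrt n)$. The first is a standard range tree of large degree.

\begin{lemma}\label{lem:range}
At rate $\phi(K)$ we can build a structure that, given at most $\lambda$ consecutive positions of an array and an interval of values, counts the entries with a value in the interval and returns the position of one of them, in $O(1)$ time.
\end{lemma}
\begin{proof}
Let $\mu=\Theta(w^{1/10})$ be a power of two, and let $h=O(1)$ be least with $\mu^h\ge\lambda$. For $t=1,\ldots,h$, cut each array into blocks of $\mu^t$ positions, each made of $\mu$ sub-blocks. Sort the entries by block and value, keeping their original positions. The queried positions split into $O(h)$ pieces, each a sequence of consecutive sub-blocks of one block. It suffices to handle one piece.

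We first locate the interval of values in the sorted block. If $K\le\sqrt w$, we use a B-tree of degree $\mu$ and constant height, built by scans, whose nodes are searched by table lookup. Otherwise we use \cite{PT14} with words of $\Theta(K)$ bits. Its operations take $O(1)$ time, since the block has polylogarithmic size.

It remains to count, and find, entries of a range of the sorted block whose sub-block number lies in an interval. Cut the sorted block into groups of $\mu$ entries. For each group we store the sub-block numbers of its entries. For each of the $\mu$ sub-blocks we also store the number of its entries before the group and the offset of its first entry after the group. These $O(\mu\log w)$ bits per group are produced by a forward and a backward scan. Table lookups on the first and last groups of the range give the count and the first qualifying entry.
\end{proof}

\begin{lemma}\label{lem:dict}
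Suppose that the arrays are sorted sets. We can build dictionaries that return the rank of a given key in a set, or report that it is absent,
\begin{enumerate}
\item[(i)] at rate $K^2/w$, with lookup time $O(1)$, if $K\le\sqrt w$;
\item[(ii)] at rate $\log^2w$, with lookup time $O(1)$;
\item[(iii)] at rate $(K/\sqrt w)^{1/2}$, with lookup time $O(\log\log w)$, if $K>\sqrt w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) is \cite{Ruz08} with words of $\Theta(K)$ bits. For the other parts, consider one set, of size $m'\ge2$.

(i) We construct a hash function that is linear over $\mathbb F_2$, with $g=\lceil\log m'\rceil\le K$ rows, such that each row separates at least half of the pairs that collide under the previous rows. The rows are chosen by conditional expectations, in the spirit of \cite{Ram96,HMP01}; the point is to do so in packed form.

We keep the keys ordered so that each bucket of the current hash function is contiguous and sorted. They are stored by columns, as $K$ bit vectors of length $m'$, together with one column for each hash bit. The initial columns are extracted by $K$ scans. A \emph{$p$-run} is a maximal sequence of keys of one bucket that agree on their first $p-1$ bits. By comparing each column with its shift, $O(K)$ scans of bit vectors mark the starts of the $p$-runs for all $p$.

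We fix the bits of the new row in the order $a_K,\ldots,a_1$. When choosing $a_p$, we hold the bit vector of the values $v(x)=\bigoplus_{p'>p}a_{p'}x_{p'}$. If two colliding keys $x,y$ first differ at bit $p$, the row separates them exactly when $a_p\oplus v(x)\oplus v(y)=1$. These are the pairs within a $p$-run that differ in column $p$. One scan of three bit vectors (the run starts, column $p$, and $v$), with a constant number of $O(K)$-bit counters, counts those with $v(x)=v(y)$ and those with $v(x)\ne v(y)$. We choose $a_p$ to separate at least half of them, and update $v$. Every colliding pair is considered for exactly one $p$, so the row has the required property. We restore the order by stably partitioning each column by the new hash bit. A row takes $O(K(1+m'/w))$ time, so all rows take $O(K^2+m'K^2/w)$.

At most $m'/2$ pairs now collide. A bucket with $b>\lambda$ keys has at least $b\lambda/2$ pairs, so such buckets hold at most $m'/\lambda$ keys in total. We put these keys in a default dictionary. Using $g$ scans, we attach to each key of the original array its rank and hash value. We sort these records by hash value, with one dummy record for each of the $2^g\le2m'$ values, and obtain the array of bucket boundaries by a scan. The hash matrix has at most $w$ bits, so $O(1)$ table lookups evaluate it. A lookup then searches the default dictionary if the bucket is large, and applies Lemma~\ref{lem:range} to the bucket otherwise.

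(iii) If $K\ge\sqrt w\log^4w$, use (ii). Otherwise let $g=\lfloor\sqrt w\rfloor$, pad the keys to a multiple of $g$ bits, and consider only prefixes whose length is divisible by $g$. A prefix is \emph{common} if it is empty or shared by more than $\lambda$ keys. There are at most $1+m'K/\lambda$ common prefixes. We find them by testing, with binary search, the prefixes of every $\lambda$-th key, and store them in a default dictionary.

For each common prefix we build a dictionary of type (i) on the $g$-bit strings that extend it to a non-common prefix of some key. With each such string we store the range of at most $\lambda$ keys having that prefix. Every key has exactly one shortest non-common prefix, so there are at most $m'$ entries, and they are produced from the sorted keys in $O(m')$ time. The rate is therefore $O(1)$. A lookup finds its longest common prefix in this sense by binary search over $O(\log^4w)$ lengths, consults one dictionary of type (i), and finishes with Lemma~\ref{lem:range}.
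\end{proof}

\section{Construction}\label{sec:cons}

\paragraph{Frequent strings and the trie.}
We enumerate the frequent strings of length at most $2D$ by appending one bit at a time and applying Lemma~\ref{lem:known}(1). This and the construction of their dictionary take negligible time. The sampled positions are obtained from $A$ and radix sorted by their $\ISA$ values in $O(N)$ time. The longest common prefixes of neighbors then give the trie in $O(N)$ time, and its dictionary takes $O(N\log^2w)$ time. Lemma~\ref{lem:range} takes $O(N)$ time on $E$ and $W$.

\paragraph{Points.}
The suffix array ranges of the frequent strings are nested or disjoint. We sweep their endpoints together with the values $\ISA[s]$, keeping a stack of the open ranges. On reaching $\ISA[s]$, the stack holds the names of the frequent prefixes of $T[s..]$ of length at most $2D$, indexed by length. A first sweep gives $\min(e(s)-s,2D)$ for every sampled $s$, and for the position $s^-$ of the first sample. The strings in (\ref{eq:point}) have length at most $2D$, so these values determine the admissible $d$ for each $s$. A second sweep produces each point in constant time.

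\paragraph{Heavy boxes.}
Map each point $(u,x,y)$ to the coordinates $(ux,uy)$, so that boxes become rectangles. We reduce to rank space by radix sort and build the structure of \cite{CP10} in $O(N\sqrt w)$ time. It counts the points of a box in $O(w)$ time, and finds a witness by binary search in $O(w^2)$ time. Starting from the labels and appending one bit at a time, we enumerate the heavy boxes and fill $\cD$ in negligible time.

\paragraph{Lists.}
The lists of scale $\tau$ are obtained by sorting the points. Given the lists of scale $K$, we produce their copies by sorting, and their keys and run starts by scans. We then apply Lemmas \ref{lem:range} and \ref{lem:dict}.

Let $k$ be the next scale, and consider a heavy $k$-aligned box $C'$ with truncation $C$. The points of $\cL_K(C)$ that lie in $C'$ form a run in one copy. Because of the third and fourth fields, each box inside $C'$ with both lengths larger by $k$ forms a subrun. The list $\cL_k(C')$ is this run without the subruns of heavy boxes. We locate the run and those subruns by binary search, in $w^{O(1)}$ time per heavy box, which is negligible overall. Scans of what remains give the new records and their links.

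By Lemma~\ref{lem:diag}, scale $K$ costs $O(B^2(Nw/K)\psi)$, where $\psi$ is the larger of $\phi(K)$ and the rate of the dictionaries. For short keys we always use Lemma~\ref{lem:dict}(i). In variant (a) we use (iii) for longer keys, and the total is
\[
O\Big(\sum_{K\le\sqrt w}NK+\sum_{K>\sqrt w}N\sqrt w\,(\sqrt w/K)^{1/2}\Big)=O(N\sqrt w),
\]
since $K$ ranges over powers of two. In variant (b) we use (ii), and each of the $O(1)$ scales costs $O(B^2N\sqrt w\log^2w)=O(Nw^{1/2+\eps})$. This completes the proof of Lemma~\ref{lem:pairs}.

\section{Index for Patterns without Anchors}\label{sec:small}

Suppose that $Q$ occurs in $T$, has no anchor, and has length $q<D$. By Lemma~\ref{lem:sync}, every substring of $Q$ of length $3\tau-1$ has a period of at most $\tau/3$. Consecutive substrings overlap in $3\tau-2$ bits, so by the periodicity lemma \cite{FW65} they have the same shortest period. Hence $Q$ is determined by $q$ and its first $\min(q,3\tau-1)$ bits: it is that prefix, extended if necessary with its shortest period.

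We keep a table with one entry for each length and prefix. The entry holds the suffix array range of this single candidate and one of its occurrences, if it has any. There are $O(2^{3\tau}D)$ entries, so Lemma~\ref{lem:known} fills the table in $O(\sqrt n)$ time. A query compares $Q$ with the text at the stored occurrence, in $O(1+q/w)$ time. If they match, the stored range is the answer. Otherwise $Q$ does not occur.

\section{Lower Bound}

We return to a general alphabet and write $\ell=\log_\sigma n$. An index now maps each text to a memory of $Mn\log\sigma$ bits, where $M\ge1$, divided into cells of $w=\Theta(\log n)$ bits. Its deterministic query algorithm sees the pattern and has access to the text only by probing cells. Computation and preprocessing are free.

\begin{theorem}\label{thm:lower}
There is a constant $\gamma>0$ such that the following hold for all sufficiently large $\ell$.
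\begin{enumerate}
\item[(a)] If an index decides with at most $t$ probes whether any pattern of length at most $3\ell$ occurs, then $(2M)^t>\sqrt{\log\ell}$.
\item[(b)] If an index reports occurrences, and uses at most $t$ probes on any pattern of length at most $3\ell$ that occurs exactly once, then $t^2\log(2M)\ge\gamma\log\ell$.
\end{enumerate}
\end{theorem}

For these patterns $q/\log_\sigma n=O(1)$, so $t$ bounds the additive term from below. In particular, $M=O(1)$ forces $t=\Omega(\log\log\log_\sigma n)$. Constant $t$ forces $M=(\log\log_\sigma n)^{\Omega(1)}$ for counting, and $M=(\log_\sigma n)^{\Omega(1)}$ for reporting.

We prove the theorem by compressing a uniformly random text with the help of a random sample of cells. Sampling arguments of this kind go back to \cite{KT00,PTW10}, and the idea of naming a query by a cell that it probes appears in \cite{Gol09}. We apply them to patterns of many lengths at once. If nearby patterns share cells, one pattern lets us name another cheaply. If they do not, the different lengths give independent chances of recovering each symbol.

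\paragraph{Blocks.}
Assume that the conclusion of (a) or (b) fails. Asymptotic notation below refers to $\ell\to\infty$. Set $\rho=1/(2M)$. Let $m=\lceil4\rho^{-t}\rceil$ in case (a) and $m=1$ in case (b). Define
\[
\Gamma=\lceil(mt\rho^{-t})^3\log\ell\rceil,\qquad G=\Gamma^{t+1},\qquad k_i=G^i,\qquad L=\lceil\ell\rceil+5 .
\]
We have $k_{m+1}\le L$. Indeed, in case (a), $t=O(\log\log\ell)$ and $m=O(\sqrt{\log\ell})$, so $\log k_{m+1}=O(\sqrt{\log\ell}\,(\log\log\ell)^2)$. In case (b), $\log k_2=O(t^2\log(2M)+t\log\log\ell)$, which is at most $\log\ell$ for small $\gamma$.

Set aside the first $L$ positions of $T$ and fewer than $k_{m+1}$ final ones. For each $i\le m+1$, cut the rest into \emph{$i$-blocks} of length $k_i$. For $1\le i\le m$, the $G$ $i$-blocks inside one $(i+1)$-block form a \emph{family}. The pattern of an $i$-block $I=[a..a+k_i)$ is $Q_I=T[a-L..a+k_i)$, of length at most $2L\le3\ell$.

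Two substrings of length $L$ at different positions are equal with probability $\sigma^{-L}$, even if they overlap. Hence the substring at a fixed position has at most $n\sigma^{-L}\le1/32$ other occurrences in expectation.

\paragraph{Traces.}
Fix $T$. A cell is \emph{crowded} if, for some $i\le m$, it is among the first $t$ probes of more than $\theta_i=tmw^2\sigma^{k_i+6}$ strings of length $L+k_i$. Since $\sigma^L\le n\sigma^6$, at most $n/w^2$ cells are crowded. The \emph{trace} of $I$ is the sequence of distinct non-crowded cells among the first $t$ probes of $Q_I$. The \emph{load} of a cell in a family is the number of blocks of the family whose trace contains it.

A block is \emph{tied} if, for some $u$, the $u$-th cell of its trace has load at least $\Gamma^u$ in its family. Take the least such $u$, and let $z$ be that cell. The block has \emph{type} $(u,z)$, and its \emph{stem} consists of the first $u-1$ cells of its trace. Any other block is \emph{free}, and its stem is its whole trace. The cells in the stem have load below $\Gamma^{u-1}$ for a tied block, and below $\Gamma^t$ for a free block.

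The tied blocks of one family with the same type form a \emph{bundle}. The loads in a family sum to at most $tG$, so it has at most $tG/\Gamma^u$ bundles for each $u$.

Let $R$ contain each cell independently with probability $\rho$, independently of $T$. A cell is \emph{known} if it is crowded or belongs to $R$. A block is \emph{live} if its stem is contained in $R$.

\begin{lemma}\label{lem:live}
Fix $T$ and a sequence of blocks of one family whose stems contain only cells of load at most $h$, where $h\ge1$. The expected number of blocks up to and including the first live one (all of them, if none is live) is at most $th\rho^{-t}$.
\end{lemma}
\begin{proof}
Repeatedly select the first remaining block, and remove it together with every block whose stem meets its stem. Each step removes at most $th$ blocks. The selected stems are disjoint, so the selected blocks are live independently, each with probability at least $\rho^t$. In expectation, at most $\rho^{-t}$ steps pass until a live block is selected or none remains. By then all the blocks to be counted have been removed.
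\end{proof}

\paragraph{Shortcuts.}
The decoder will have $R$, the list of crowded cells, and the contents of all known cells. A \emph{shortcut} is an interval of at most $L$ text positions whose symbols it can recover from the preceding text, a header, and possibly a hint. The header takes $O(\log\ell)$ bits. It gives the kind of shortcut, the values $i$ and $u$ where relevant, and the endpoints relative to the current decoding position.

\emph{Bundles.} Consider a bundle of $i$-blocks of type $(u,z)$ with at least two live blocks. Let $I$ be the first of them and $I'$ the last. The shortcut runs from the end of $I$ to the end of $I'$. The decoder knows $Q_I$ and simulates its query up to the $u$-th non-crowded cell, thereby learning the address $z$. It then lists the strings of length $L+k_i$ whose queries reach $z$ within $t$ probes, having read only known cells before. Since $z$ is not crowded, the list has at most $\theta_i$ strings. It includes $Q_{I'}$, which contains the whole interval because $k_{i+1}\le L$. The hint is the index of $Q_{I'}$ in the list. It takes $O(k_i\log\sigma)$ bits, because $k_i\ge\log\ell$ and $\log(tmw^2)=O(\log\ell+\log\sigma)$.

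\emph{Free blocks, case (a).} Each live free $i$-block $I=[a..a+k_i)$ is a shortcut. The decoder lists the strings of length $L+k_i$ that start with $T[a-L..a)$ and are accepted after probing only known cells. The list includes $Q_I$. All its strings occur in $T$, so its length is at most the number of occurrences of $T[a-L..a)$. The hint is the index of $Q_I$ in the Elias $\gamma$-code, which takes $O(1)$ expected bits per block.

\emph{Free blocks, case (b).} Call $I$ \emph{unique} if $Q_I$ occurs only once. In each family, the last block $I=[a..a+k_1)$ that is live, free, and unique gives a shortcut from the start of the family to the end of $I$. No hint is needed: $Q_I$ is the only string of length $L+k_1$ for which the algorithm, probing only known cells, reports position $a-L$.

There are at most $2tn/(\Gamma k_i)$ bundles of $i$-blocks, and at most $2n/G$ blocks in all. So there are $O(n/G)$ shortcuts, whose headers take $o(n)$ bits because $G\ge\log^2\ell$. Their hints take $O(mtn\log\sigma/\Gamma+n/G)=o(n\log\sigma)$ expected bits.

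\begin{lemma}\label{lem:cover}
The expected number of positions outside all shortcuts is at most $(1/32+o(1))n$.
\end{lemma}
\begin{proof}
The shortcut of a bundle covers all its blocks after the first live one and up to the last live one. By Lemma~\ref{lem:live}, applied in both directions, a bundle of type $(u,z)$ has at most $2t\Gamma^{u-1}\rho^{-t}$ other blocks in expectation. Summing over bundles gives at most $2t^3\rho^{-t}G/\Gamma$ blocks per family. Over all $i$, the uncovered positions that lie in some tied block are therefore an expected fraction of at most $2mt^3\rho^{-t}/\Gamma=o(1)$. It remains to consider the positions whose $m$ blocks are all free.

In case (a), fix $T$ and $i<i'\le m$. A family of $i$-blocks lies inside a single $i'$-block, whose trace has at most $t$ cells. Each of these cells lies in the traces of fewer than $\Gamma^t$ free blocks of the family. So the positions whose $i$-block is free and shares a trace cell with their $i'$-block are a fraction of at most $t\Gamma^t/G=t/\Gamma$. Over all pairs $i<i'$, this is at most $m^2t/\Gamma=o(1)$. Every other position under consideration lies in $m$ free blocks with pairwise disjoint stems. The probability that none of them is live is at most $(1-\rho^t)^m\le e^{-4}<1/32$.

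In case (b), a block fails to be unique with probability at most $1/32$. By Lemma~\ref{lem:live}, the free unique blocks that follow the last live one in their family are an expected fraction of at most $t\Gamma^t\rho^{-t}/G=o(1)$. All the other free unique blocks are covered.
\end{proof}

\paragraph{The encoding.}
Given $R$, we first write the number, addresses, and contents of the crowded cells, in $O(n/w)$ bits. Next we write the contents of the cells of $R$, in $\rho Mn\log\sigma=\frac12n\log\sigma$ expected bits. We then describe $T$ from left to right. If the current position lies in a shortcut, we write its header and hint and move to its end. Otherwise we copy uncovered symbols verbatim, in pieces of length at most $L$ with $O(\log\ell)$-bit headers.

Each shortcut is used at most once, and there are $O(n/L+n/G)$ pieces. A verbatim symbol takes $\lceil\log\sigma\rceil\le2\log\sigma$ bits. By Lemma~\ref{lem:cover}, the expected total length is at most
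\[
\Big(\frac12+\frac1{16}+o(1)\Big)\,n\log\sigma .
\]
For each $R$ this is a prefix-free code for a uniformly random text, so its expected length is at least $n\log\sigma$. This contradiction proves Theorem~\ref{thm:lower}.

\section{Conclusion}

We have shown that optimal query time is compatible with sublinear construction, but not with $O(n\log\sigma)$ bits once $\log_\sigma n$ is unbounded. For optimal reporting on small alphabets, the necessary and sufficient space overhead is a small power of $\log n$. Counting is provably easier than suffix array access: an overhead of $\log\log n$ already brings its additive term down to $O(\log\log\log n)$.

Our bounds for counting are not tight. For a constant alphabet, the additive term achievable in $O(n)$ bits lies between $\Omega(\log\log\log n)$ and the $O(\log^\eps n)$ of \cite{GV05,KK23}, which we have not improved in that space. The overhead needed for optimal counting lies between $(\log\log n)^{\Omega(1)}$ and $\log^\eps n$. We also do not know whether the index of Theorem~\ref{thm:two} can be built as quickly as that of Theorem~\ref{thm:one}.

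\end{document}
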